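\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\GG}{\mathcal G}
\newcommand{\SSS}{\mathcal S}
\newcommand{\EX}{\mathcal E}
\newcommand{\bg}{\mathbf g}
\newcommand{\bm}{\mathbf m}
\newcommand{\ldim}{\underline{\dim}_H}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Dimension and absolute continuity for AM-systems]{Dimension and absolute continuity of stationary measures for random piecewise affine interval homeomorphisms}
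\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dimension of the non-atomic stationary measure of every Alsed\`a--Misiurewicz (AM) system with positive endpoint Lyapunov exponents. It equals $\min\{1,h/|\chi|\}$, where $h$ is the asymptotic entropy of a trajectory and $\chi$ is the Lyapunov exponent. Outside a set of slopes of codimension one, the measure is absolutely continuous if and only if $h>|\chi|$. For symmetric systems we give explicit regions of both kinds. In particular, the conjecture of Alsed\`a and Misiurewicz that the measure is typically singular fails in the sense of Lebesgue measure.
\end{abstract}

\maketitle

\section{Introduction}

The qualitative theory of random compositions of interval and circle homeomorphisms is by now well developed. Under mild assumptions trajectories synchronize and there is essentially one stationary measure (see e.g.~\cite{AM,GH,Mal}). Much less is known about the geometry of this measure.

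Recall that a Borel probability measure $\mu$ is \emph{stationary} for maps $f_1,\dots,f_m$ chosen with probabilities $p_1,\dots,p_m$ if $\mu=\sum_i p_i(f_i)_*\mu$. One would like to know its dimension, and whether it is singular or absolutely continuous. We study both questions for the following systems, introduced in \cite{AM} and, in this generality, in \cite{BS1}.

\begin{defn}
An \emph{AM-system} is a pair of homeomorphisms of $[0,1]$ given by
\[
f_-(x)=\begin{cases}a_-x&\text{on }[0,x_-]\\ 1-b_-(1-x)&\text{on }[x_-,1]\end{cases},\qquad
f_+(x)=\begin{cases}b_+x&\text{on }[0,x_+]\\ 1-a_+(1-x)&\text{on }[x_+,1]\end{cases},
\]
where $0<a_\pm<1<b_\pm$, $x_-=\frac{b_--1}{b_--a_-}$ and $x_+=\frac{1-a_+}{b_+-a_+}$. It is \emph{symmetric} if $a_-=a_+=a$ and $b_-=b_+=b$, and then we write $b=a^{-\gamma}$. It is \emph{resonant} at $0$ (resp.~at $1$) if $\log a_-/\log b_+$ (resp.~$\log a_+/\log b_-$) is rational.
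\end{defn}

The maps are applied independently with probabilities $p_-,p_+>0$. We always assume that the \emph{endpoint Lyapunov exponents}
\[
\Lambda(0)=p_-\log a_-+p_+\log b_+,\qquad \Lambda(1)=p_-\log b_-+p_+\log a_+
\]
are positive. Then exactly one stationary measure $\mu$ satisfies $\mu(\{0,1\})=0$. It is ergodic, has no atoms, and is either singular or absolutely continuous (see \cite[Lemmas 3.2--3.4]{GH} and \cite[Section 3]{BS1}). Its \emph{Lyapunov exponent} is
\[
\chi=\int(p_-\log f_-'+p_+\log f_+')\,d\mu .
\]

Alsed\`a and Misiurewicz \cite{AM} observed that $\mu$ is the Lebesgue measure for symmetric systems with $1/a+1/b=2$ and $p_\pm=1/2$, and they conjectured that $\mu$ is singular for typical parameters. Bara\'nski and \'Spiewak \cite{BS1} proved singularity for a class of resonant systems. For some of them they decomposed $\mu$ into self-similar pieces and computed its dimension. In \cite{BS2} they proved that $\dim_H\mu<1$ for an open set of symmetric systems, using the bound $\dim_H\mu\le H(p_-,p_+)/|\chi|$ of Jaroszewska and Rams \cite{JR}, where $H$ is the Shannon entropy. Their theorem requires $\max(p_-,p_+)<0.5036$, $\gamma<3/2$ and small $a$ (below $2^{-62}$ when $p_\pm=1/2$).

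Here we replace this bound by an equality valid for all parameters, and we decide between singularity and absolute continuity for almost all of them. We also extend the singularity theorem of \cite{BS2} to all admissible probabilities and all admissible $\gamma$.

The starting point is that for \emph{every} AM-system the restriction of $\mu$ to a suitable interval is self-similar for a countable family of similarities, in general with overlaps. This is proved with regeneration times, in the spirit of \cite{SZ}. For finite families of similarities, the dimension formula with no separation condition was recently obtained in \cite{OAI} and \cite{KK}, building on the work of Hochman \cite{Ho}. We need a version for random convolutions with countably many ratios, which we prove in full. Its decisive idea, that the polynomial growth of iterated sumsets controls the entropy hidden at very small scales, belongs to \cite{OAI,KK}. For absolute continuity we follow the scheme of Shmerkin \cite{Sh} and Saglietti--Shmerkin--Solomyak \cite{SSS}, with the disintegration from \cite{GSSY}. Since our family of similarities changes with the parameters in an uncontrolled way, we need a form of the Erd\H os--Kahane argument (see \cite{PSS,SSS,So}) that is uniform over all laws of the ratios.

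\begin{rem}
In much larger spaces of random interval homeomorphisms, singularity is generic in the sense of Baire category, by Czernous--Szarek \cite{CS} and Brad\'ik--Roth \cite{BR}. AM-systems form a meagre subset of these spaces, so those results do not apply to them.
\end{rem}

\section{Results}

For a word $w=i_1\dots i_n$ in the letters $-,+$ we write $|w|=n$, $f_w=f_{i_n}\circ\dots\circ f_{i_1}$ and $p_w=p_{i_1}\cdots p_{i_n}$. Let $(i_n,\xi_n)_{n\in\Z}$ be the stationary process in which $\xi_n=f_{i_n}(\xi_{n-1})$ has law $\mu$, while $i_n$ has law $(p_-,p_+)$ and is independent of $(i_k,\xi_k)_{k<n}$. This process is ergodic. Its \emph{asymptotic entropy} is
\[
h=\lim_{n\to\infty}\frac1nH(\xi_n\mid\xi_0)=\lim_{n\to\infty}\frac1n\int H\Big(\sum_{|w|=n}p_w\delta_{f_w(x)}\Big)d\mu(x).
\]
The limit exists by subadditivity, and $h\le H(p_-,p_+)$.

\begin{thm}\label{thm:dim}
For every AM-system with positive endpoint Lyapunov exponents, we have $\chi<0$, the measure $\mu$ is exact dimensional, and
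\[
\dim_H\mu=\min\Big\{1,\frac h{|\chi|}\Big\}.
\]
\end{thm}

For typical slopes, $h$ is given by a more concrete expression. The $n$th step has \emph{type} $\kappa_n=0$ if $\xi_{n-1}\le x_{i_n}$, and $\kappa_n=1$ otherwise. Thus $\kappa_n$ is the endpoint fixed by the affine branch used in that step. A \emph{run} is a maximal sequence of consecutive steps of one type. Its \emph{exponent} is the pair $(m,l)$, where $m$ counts its contracting steps and $l$ its expanding steps.

Let $Q_{x,\kappa}$ be the law of the exponent of the steps $1,\dots,n$, where $\kappa_1=\dots=\kappa_n\ne\kappa_{n+1}$, given $\xi_0=x$ and $\kappa_1=\kappa$. This is an exit distribution of a random walk with two possible steps. The \emph{run entropy} is
\[
h_*=\EE\big[\mathbf 1_{\{\kappa_0\ne\kappa_1\}}H(Q_{\xi_0,\kappa_1})\big].
\]
The \emph{slope vector} $\lambda\in(0,\infty)^d$ is $(a,b)$ for a symmetric system ($d=2$) and $(a_-,b_+,a_+,b_-)$ otherwise ($d=4$).

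\begin{thm}\label{thm:ac}
There are sets $\EX_d\subset(0,\infty)^d$, $d=2,4$, of Hausdorff dimension zero such that the following holds for all AM-systems and probability vectors with positive endpoint Lyapunov exponents.
\begin{enumerate}[\rm(a)]
\item We have $h\le h_*$, with equality if the coordinates of $\lambda$ are algebraically independent over $\Q$.
\item If $h<|\chi|$ or $h_*\le|\chi|$, then $\mu$ is singular.
\item If $h>|\chi|$, $\lambda\notin\EX_d$, and the system is symmetric or is non-resonant at both endpoints, then $\mu$ is absolutely continuous.
\end{enumerate}
Consequently, for all $\lambda$ outside a set of Hausdorff dimension $d-1$, which does not depend on $(p_-,p_+)$, we have $h=h_*$ and
\[
\mu\text{ is absolutely continuous}\iff h>|\chi|.
\]
\end{thm}

For symmetric systems, put $p=\max(p_-,p_+)$. The endpoint Lyapunov exponents are then positive if and only if $\gamma>p/(1-p)$.

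\begin{thm}\label{thm:explicit}
Consider a symmetric AM-system with $\gamma>p/(1-p)$.
\begin{enumerate}[\rm(a)]
\item There is a constant $C(p)$, with $C(1/2)=22$, such that
\[
\dim_H\mu\le\frac{C(p)}{|\log a|}\qquad\text{whenever }ab\ge2.
\]
In particular, $\mu$ is singular for $a<\min\{2^{1/(1-\gamma)},e^{-C(p)}\}$.
\item If $a\ge p$, then $h_*>|\chi|$. Hence $\mu$ is absolutely continuous for all such $(a,b)$ outside a set of Hausdorff dimension one.
\item If $p=1/2$, $a\le1/2$ and $\gamma\ge12$, then
\[
\dim_H\mu\le\frac{\log2}{\big(1-8(1+\gamma)(2/3)^\gamma\big)|\log a|}.
\]
In particular, for each $a<1/2$ the measure $\mu$ is singular for all large $b$.
\end{enumerate}
\end{thm}

\begin{rem}
For $p=1/2$, the parameters covered by \cite[Theorem 2.1]{BS2} satisfy $ab>2$, and the bound given there always exceeds $43/|\log a|$. So part (a) improves that bound on its whole range, and it also applies to every $\gamma\ge3/2$.
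\end{rem}

\begin{rem}
Part (b) disproves the conjecture of Alsed\`a and Misiurewicz if ``typical'' refers to Lebesgue measure. For $p=1/2$ it is sharp in two respects. By (c), the threshold $a\ge1/2$ cannot be lowered. Moreover, the exceptional set does have dimension one, since $\mu$ is singular for $\gamma=2$ and $a<(\sqrt5-1)/2$ by \cite[Theorem 2.10]{BS1}.
\end{rem}

\section{Preliminaries}

Logarithms are natural. We write $\ldim\nu=\inf\{\dim_HA:\nu(A)>0\}$ and $\hat\nu(z)=\int e^{2\pi izx}d\nu(x)$. The following known results will be used.

\begin{thm}[Kac's formula]\label{thm:kac}
Let $F$ be an ergodic transformation preserving a probability measure $\PP$. Let $\PP(R)>0$, let $\PP_R=\PP(\cdot\mid R)$, and let $\tau$ be the first return time to $R$. Then $F^\tau$ preserves $\PP_R$ and is ergodic, and $\EE_R\sum_{n<\tau}\varphi\circ F^n=\EE\varphi/\PP(R)$ for every integrable $\varphi$.
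\end{thm}

\begin{thm}[Kingman's theorem]\label{thm:king}
Let $F$ be as above and let $Y_n\ge0$ be integrable, with $Y_{n+m}\le Y_n+Y_m\circ F^n$. Then $Y_n/n\to\inf_n\EE Y_n/n$ almost surely and in $L^1$.
\end{thm}

\begin{thm}[Berry--Esseen bound]\label{thm:BE}
Let $W$ be a finite sum of independent random variables, each with values in an interval of length $1$. Then $\PP(W\in I)\le C(\Var W)^{-1/2}$ for every interval $I$ of length $1$, where $C$ is an absolute constant.
\end{thm}

\begin{thm}[Shmerkin's lemma]\label{thm:sh}
Let $\nu,\nu'$ be compactly supported probability measures on $\R$. If $\ldim\nu=1$ and $|\hat\nu'(z)|=O(|z|^{-\sigma})$ for some $\sigma>0$, then $\nu*\nu'$ is absolutely continuous.
\end{thm}

These can be found in \cite[Chapter 2]{Pe}, \cite{Ki}, \cite[Chapter XVI.5]{Fe} and \cite[Lemma 2.1]{Sh}, respectively. We also use the standard description of dimensions by local dimensions \cite[Chapter 10]{Fa}. The lower local dimension of $\nu$ is at least $\alpha$ almost everywhere if and only if $\ldim\nu\ge\alpha$. The upper local dimension is at most $\alpha$ almost everywhere if and only if $\nu$ is carried by a set of packing dimension at most $\alpha$.

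For a bounded real random variable $Z$ (or its law) and real $s\le t$, let
\[
H_s(Z)=I(Z;Z+e^{-s}G),\qquad H_{s,t}=H_t-H_s,
\]
where $G$ is an independent standard Gaussian variable and $I$ is mutual information.

\begin{lem}\label{lem:ent}
\begin{enumerate}[\rm(a)]
\item For $c>0$ we have $H_s(cZ+c')=H_{s+\log c}(Z)$. Moreover,
\begin{gather*}
0\le H_{s,t}(Z)\le t-s,\qquad 0\le H_s(Z)\le\tfrac12\log(1+e^{2s}\Var Z),\\
|H_s(Z)-H(\lfloor e^sZ\rfloor)|\le C
\end{gather*}
with an absolute constant $C$, and $H_s(Z)\le H(Z)$ for discrete $Z$.
\item For any random variable $U$, the difference between $H_s(Z)$ and the mean of $H_s$ over the conditional laws of $Z$ given $U$ is non-negative and non-decreasing in $s$. In particular, $H_{s,t}$ is concave in the law, and $H_s(\eta*\zeta)-H_s(\zeta)$ is non-negative and non-decreasing in $s$. We denote its limit as $s\to\infty$ by $\Delta(\eta,\zeta)$.
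\item $\Delta(\eta^{*m},\zeta)\le m\Delta(\eta,\zeta)$.
\end{enumerate}
\end{lem}

\begin{proof}
The number $H_s(Z)$ is the differential entropy of $Z+e^{-s}G$ minus that of $e^{-s}G$. Together with the data processing inequality and the maximality of the Gaussian entropy, this gives everything in (a) except the comparison with $H(\lfloor e^sZ\rfloor)$. For that, take $s=0$ and write
\[
H_0(Z)=H(\lfloor Z\rfloor)-H(\lfloor Z\rfloor\mid Z+G)+I(Z;Z+G\mid\lfloor Z\rfloor).
\]
The last term is bounded by the variance estimate. The middle one is bounded because $\lfloor Z\rfloor-\lfloor Z+G\rfloor$ has bounded first moment.

The difference in (b) equals $I(U;Z+e^{-s}G)$, so (b) follows by data processing. Finally, for independent $Y\sim\eta$ and $Z\sim\zeta$ we have $H_s(\eta*\zeta)-H_s(\zeta)=I(Y;Y+Z+e^{-s}G)$. This does not increase when an independent summand is added to $Z$, and telescoping gives (c). This is the Kaimanovich--Vershik inequality \cite{KV}.
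\end{proof}

\section{Proofs}

We first reduce the problem to a self-similar measure. We then state two results on random convolutions, Propositions~\ref{prop:model} and~\ref{prop:EK}, and deduce the three theorems. The two propositions are proved at the end. For $v\in\Z^d$ we write $\lambda^v=\prod_j\lambda_j^{v_j}$ and $|v|=\sum_j|v_j|$.

\subsection{Self-similar structure}

\begin{lem}\label{lem:trans}
For every compact $K\subset(0,1)$ there are $C>0$ and $\varrho<1$ such that
\[
\PP\big(y\in f_{i_1\dots i_n}(K)\big)\le C\varrho^n\qquad\text{for all }y\in[0,1],\ n\ge0.
\]
\end{lem}

\begin{proof}
As $\Lambda(0),\Lambda(1)>0$, there is $s>0$ with $\varrho_0=\max_{y\in\{0,1\}}\sum_ip_if_i'(y)^{-s}<1$. Take $\delta<1/2$ such that $f_\pm^{-1}$ are affine on $[0,\delta]$ and on $[1-\delta,1]$. Put
\[
V(y)=\min\{1,(y/\delta)^s,((1-y)/\delta)^s\},\qquad TV=\sum_ip_i\,V\circ f_i^{-1}.
\]
Then $TV\le\varrho_0V$ outside $[\delta,1-\delta]$ and $TV\le1=V$ inside it, so $T^nV$ is non-increasing in $n$. If $f_+^{-N}(1-\delta)\le\delta/2$, then $T^NV\le1-p_+^N(1-2^{-s})$ on $[\delta,1-\delta]$. Hence $T^NV\le\varrho_1V$ everywhere, for some $\varrho_1<1$. The probability in question is at most $T^nV(y)/\min_KV$.
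\end{proof}

The next lemma is a form of Abramov's formula. A subscript $R$ refers to the measure $\PP_R$.

\begin{lem}\label{lem:abr}
Let $R$ be an event of positive probability for the process $(i_n,\xi_n)$, and let $\tau_k$ be the $k$th return time of the shift to $R$. Then $\frac1kH_R(\xi_{\tau_k}\mid\xi_0)\to h/\PP(R)$.
\end{lem}

\begin{proof}
Let $\pi_n(x,y)$ be the sum of $p_w$ over the words with $|w|=n$ and $f_w(x)=y$. By Theorem~\ref{thm:king}, $-\frac1n\log\pi_n(\xi_0,\xi_n)\to h$ in $L^1(\PP)$, hence in $L^1(\PP_R)$. Moreover,
\[
0\le-\EE_R\log\pi_n(\xi_0,\xi_n)-H_R(\xi_n\mid\xi_0)\le-\log\PP(R).
\]
Indeed, the middle expression is a conditional relative entropy, and it is bounded by the relative entropy of $\PP_R$ with respect to $\PP$. Thus $\frac1nH_R(\xi_n\mid\xi_0)\to h$.

Take $n=\lfloor k/\PP(R)\rfloor$. By Theorem~\ref{thm:kac} and the ergodic theorem, $\EE_R|\tau_k-n|=o(k)$. Let $U$ record the sign of $\tau_k-n$ and the word read between these two times. Then $H_R(U)\le C(1+\EE_R|\tau_k-n|)=o(k)$. Given $U$, the points $\xi_n$ and $\xi_{\tau_k}$ determine each other, which finishes the proof.
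\end{proof}

\begin{prop}\label{prop:ss}
There are an open interval $J$ with $\mu(J)>0$, a countable set of words $\GG$, and an event $R$ of positive probability, such that the following holds for $\nu=\mu|_J/\mu(J)$.
\begin{enumerate}[\rm(a)]
\item For $g\in\GG$, the map $f_g$ is affine on $J$, with slope $r_g\le1$, and $f_g(J)\subset J$. Moreover, $\sum_{g\in\GG}p_g=1$ and $\nu=\sum_{g\in\GG}p_g(f_g)_*\nu$.
\item $\sum_gp_g|g|=1/\PP(R)$ and $\sum_gp_g\log r_g=\chi/\PP(R)<0$.
\item If $g_1,g_2,\dots$ are independent with law $(p_g)$ and $\Phi_k=f_{g_1}\circ\dots\circ f_{g_k}|_J$, then $H(\Phi_k)/k\to h/\PP(R)$.
\item $\mu\le\sum_wp_w(f_w)_*\nu$, where the sum is over all finite words.
\end{enumerate}
\end{prop}

\begin{proof}
Given an open interval $J$, put $\SSS=\{x_-,x_+\}\cup\partial J$. Call a finite or infinite word \emph{regular} if $f_u(J)\cap\SSS=\emptyset$ for all its finite prefixes $u$, including the empty one. If a finite word $w$ is regular, then $f_w$ is affine on $J$.

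\emph{Choice of $J$.} Take a compact interval $K\subset(0,1)$ of positive measure, and $n_0$ with $4C\sum_{n>n_0}\varrho^n\le1/2$, where $C,\varrho$ come from Lemma~\ref{lem:trans}. All but finitely many points $x$ have the following property: for every $w$ with $|w|\le n_0$, we have $f_w(x)\ne x_\pm$, and either $f_w(x)\ne x$ or $f_w$ is the identity near $x$. Since $\mu$ has no atoms, we can choose such a point in $\supp\mu\cap\operatorname{int}K$. If $J\subset K$ is a small enough open interval around it, then all words of length at most $n_0$ are regular. By Lemma~\ref{lem:trans}, applied to the four points of $\SSS$,
\[
P:=\PP(i_1i_2\dots\text{ is regular})\ge1/2.
\]

\emph{Regeneration.} A \emph{return word} is a non-empty regular word $w$ with $f_w(J)\subset J$. Since $\partial J\subset\SSS$, a non-empty regular word is a return word as soon as $f_w(J)$ meets $J$. A return word followed by a regular word is regular. Let $\GG$ be the set of return words that are not concatenations of two return words.

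Call $n$ a \emph{regeneration time} if $\xi_n\in J$ and $i_{n+1}i_{n+2}\dots$ is regular. Let $R$ be the event that $0$ is a regeneration time, so $\PP(R)=\mu(J)P>0$. The word $w$ read between two regeneration times is a return word. By the remarks above, an intermediate time is a regeneration time if and only if it splits $w$ into two return words. So the words between consecutive regeneration times, which we call blocks, belong to $\GG$.

For the same reason, if $g_1,\dots,g_k\in\GG$ have total length $n$, then the event that $R$ holds and the first $k$ blocks are $g_1,\dots,g_k$ equals
\[
\{\xi_0\in J\}\cap\{i_1\dots i_n=g_1\dots g_k\}\cap\{i_{n+1}i_{n+2}\dots\text{ is regular}\}.
\]
These three events depend on independent sets of variables, and there are almost surely infinitely many regeneration times. Hence, under $\PP_R$, the point $\xi_0$ has law $\nu$, and the blocks are independent of $\xi_0$ and of each other, with law $(p_g)$.

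By Theorem~\ref{thm:kac}, $\xi_{\tau_1}$ also has law $\nu$, which gives (a). The same theorem gives the two identities in (b). Integrating the bound of Lemma~\ref{lem:trans} over $y$ shows that the length of $f_{i_1\dots i_n}(J)$ tends to $0$ almost surely. So some $r_g<1$, and $\chi<0$.

Two distinct affine maps agree at no more than one point, and $\nu$ has no atoms. Therefore $H_R(\xi_{\tau_k}\mid\xi_0)=H(\Phi_k)$, and (c) follows from Lemma~\ref{lem:abr}. Finally, $\xi_{-n}\in J$ for some $n\ge0$ almost surely, so $\mu(A)\le\sum_wp_w\,\mu(J\cap f_w^{-1}A)$. This gives (d).
\end{proof}

We keep the terminology of this proof. Put $h_\nu=h/\PP(R)$ and $\chi_\nu=|\chi|/\PP(R)$. For a regular word $w$, let $v(w)\in\N_0^d$ count how many times each slope is used along $w$ on $J$. Then $|v(w)|=|w|$, and $f_w$ has slope $\lambda^{v(w)}$ on $J$. Note that $H((p_g))<\infty$, because $\sum_gp_g|g|<\infty$. Also, $\nu$ is the law of the point to which the intervals $\Phi_k(J)$ shrink.

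\subsection{The dimension formula}

Consider the following model. For each $\vartheta$ in a countable set we are given $r_\vartheta\in(0,1]$ and a probability measure $\eta_\vartheta$ supported on at most $B$ points of $[0,1-r_\vartheta]$. Let $\theta=(\theta_k)_{k\ge1}$ be an i.i.d.\ sequence with $0<\chi_0=-\EE\log r_{\theta_1}<\infty$. Given $\theta$, let $t_k$ be independent with laws $\eta_{\theta_k}$. Put
\[
\rho_k=r_{\theta_1}\cdots r_{\theta_k},\qquad X_n=\sum_{k=1}^n\rho_{k-1}t_k,\qquad X=\lim_{n\to\infty}X_n\in[0,1].
\]
Let $\nu_\theta$ be the conditional law of $X$ given $\theta$.

\begin{prop}\label{prop:model}
If $H(X_n\mid\theta)\ge nh_0$ for all $n$, then $\ldim\nu_\theta\ge\min\{1,h_0/\chi_0\}$ almost surely.
\end{prop}

To apply this to $\nu$, use affine coordinates in which $J=(0,1)$. For $\bg=(g_1,\dots,g_N)\in\GG^N$ write
\[
f_{g_1}\circ\dots\circ f_{g_N}(x)=\lambda^{v(\bg)}x+t_\bg,\qquad v(\bg)=v(g_1)+\dots+v(g_N),
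\]
so that $0\le t_\bg\le1-\lambda^{v(\bg)}$. Let $\bg_1,\bg_2,\dots$ be independent random elements of $\GG^N$ with the product law.

Let $\Sigma\subset\GG^N$ be a set of at most $32$ elements on which $v$ is constant. It may be empty; otherwise fix $\bg_*\in\Sigma$. Choose a finite set $A\subset\GG^N$ so large that the variable equal to $\bg_1$ outside $A$, and constant on $A$, has entropy at most $1$. Define
\[
\theta_k=\begin{cases}*&\text{if }\bg_k\in\Sigma\\ v(\bg_k)&\text{if }\bg_k\in A\setminus\Sigma\\ \bg_k&\text{otherwise}\end{cases},\qquad
t_k=\begin{cases}t_{\bg_*}&\text{if }\bg_k\in\Sigma\\ t_{\bg_k}&\text{otherwise}\end{cases},
\]
and $r_{\theta_k}=\lambda^{v(\bg_k)}$. This is an instance of the model, with $\chi_0=N\chi_\nu$. Let $\nu'_\theta$ be the conditional law, given $\theta$, of $\sum_{k:\,\theta_k=*}\rho_{k-1}(t_{\bg_k}-t_{\bg_*})$.

\begin{lem}\label{lem:dec}
We have $\nu=\EE(\nu_\theta*\nu'_\theta)$ and, almost surely,
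\[
\ldim\nu_\theta\ge\min\Big\{1,\frac{h}{|\chi|}-O\Big(\frac{\log N}N\Big)\Big\},
\]
where the implied constant does not depend on $\Sigma$.
\end{lem}

\begin{proof}
The measure $\nu$ is the law of $\sum_k\rho_{k-1}t_{\bg_k}$, and the $\bg_k$ are independent given $\theta$. This gives the first assertion.

The vector $v(\bg_1)\in\N_0^d$ has mean norm $O(N)$, so $H(\theta_1)=O(\log N)$. The map $\Phi_{nN}$ is determined by $\theta_1,\dots,\theta_n$, by $X_n$, and by those $\bg_k$, $k\le n$, that lie in $\Sigma$. By subadditivity, $H(\Phi_{nN})\ge nNh_\nu$. Hence
\[
H(X_n\mid\theta)\ge n\big(Nh_\nu-H(\theta_1)-\log32\big),
\]
and Proposition~\ref{prop:model} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Let $\alpha=\min\{1,h/|\chi|\}$. Lemma~\ref{lem:dec} with $\Sigma=\emptyset$ and $N\to\infty$ gives $\ldim\nu\ge\alpha$.

Let $q_k$ be the law of $\Phi_k$. By self-similarity, $\nu(\Phi_k(J))\ge q_k(\Phi_k)$. Almost surely, $-\frac1k\log q_k(\Phi_k)\to h_\nu$ by Theorem~\ref{thm:king}, and $-\frac1k\log|\Phi_k(J)|\to\chi_\nu$. So the upper local dimension of $\nu$ is at most $h_\nu/\chi_\nu$ almost everywhere. It is also at most $1$ almost everywhere. Thus $\nu$ is carried by a set of packing dimension at most $\alpha$.

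The maps $f_w$ are bi-Lipschitz, so both properties pass to $\mu$ by Proposition~\ref{prop:ss}(d). Hence the local dimension of $\mu$ equals $\alpha$ almost everywhere.
\end{proof}

\subsection{Singularity and absolute continuity}

\begin{prop}\label{prop:EK}
For each $d$ there is a set $\EX_d\subset(0,\infty)^d$ of Hausdorff dimension zero with the following property. Let $\lambda\notin\EX_d$, let $u_0=0$, and let $u_1,\dots,u_d\in\Z^d$ be linearly independent. Let $m_1,m_2,\dots$ be i.i.d.\ vectors in $\N_0^d$ with $\EE|m_1|<\infty$ and $\lambda^{m_1}\le r$ for some constant $r<1$. Then almost surely there is $\sigma>0$ such that
\[
\prod_{k\ge0}\prod_{j=0}^d\big|\cos\big(\pi z\lambda^{m_1+\dots+m_k+u_j}\big)\big|=O(z^{-\sigma})\qquad\text{as }z\to+\infty.
\]
\end{prop}

A \emph{loop} is a word consisting of $m\ge1$ letters $-$ followed by $l\ge1$ letters $+$. Its \emph{multiplier} is $c=a_-^mb_+^l$. There are loops with $c$ arbitrarily close to $1$ (or equal to $1$). If $\max(x,cx)<\min(x_-,x_+)$, then the loop maps $x$ to $cx$ by steps of type $0$, and the trajectory never exceeds $\max(x,cx)$.

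\begin{lem}\label{lem:rank}
If the system is symmetric, or non-resonant at both endpoints, then the vectors $v(g)$, $g\in\GG$, span $\R^d$.
\end{lem}

\begin{proof}
Every return word is a concatenation of elements of $\GG$, so the span contains $v(w)$ for all return words $w$. The intervals $\Phi_k(J)$ shrink to a point of $J$, so some return word $w_0$ satisfies $f_{w_0}(\overline J)\subset J$.

Since $f_-^n(x)\to0$ for $x<1$, we have $\mu((0,\min\SSS))>0$. So almost surely the trajectory visits this interval between two regeneration times. Hence there is a return word $w'w''$ with $f_{w'}(J)\subset(0,\min\SSS)$.

Let $\ell$ be a loop with multiplier close enough to $1$. It maps the compact set $f_{w_0w'}(\overline J)$ into $f_{w'}(J)$, staying in $(0,\min\SSS)$ on the way. Thus $w_0w'\ell w''$ is a return word. Comparing it with $w_0w'w''$, we see that the span contains the vector $(m,l)$ of the loop, placed in the coordinates of $a_-,b_+$.

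If the system is non-resonant at $0$, there are infinitely many such vectors, and only finitely many on each line through the origin. So they span this coordinate plane. The same argument works at $1$, which settles the non-resonant cases. If the system is symmetric and resonant, the span contains some $(m,l)\ne0$ with $a^mb^l=1$. It also contains $v(w_0)$, and $\lambda^{v(w_0)}<1$, so these two vectors are independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ac}{\rm(c)}]
There are $g,g'\in\GG$ for which $f_g$ and $f_{g'}$ do not commute on $J$. Otherwise all these affine maps would have a common fixed point, and $\nu$ would be a point mass. The compositions associated with $\mathbf b_0=(g,g')$ and $\mathbf b_1=(g',g)$ have the same slope, which is less than $1$, and they differ by a constant $\tau\ne0$.

By Lemma~\ref{lem:rank}, there are $\hat g_1,\dots,\hat g_d\in\GG$ and $K\in\N$ such that the vectors $v(\mathbf b_0)+Kv(\hat g_j)$ are linearly independent. Let $u_j$ be the sum of the first $j$ of them. For large $N$, let $\Sigma$ consist of the $2^{d+1}$ equally likely sequences
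\[
\bg=\mathbf b_{\eps_0}\,\hat g_1^K\,\mathbf b_{\eps_1}\cdots\hat g_d^K\,\mathbf b_{\eps_d}\,g\cdots g\in\GG^N,\qquad\eps_j\in\{0,1\}.
\]
Let $\bg_*$ be the one with all $\eps_j=0$. Then $t_\bg-t_{\bg_*}=\tau\sum_j\eps_j\lambda^{u_j}$. Since $h>|\chi|$, Lemma~\ref{lem:dec} gives $\ldim\nu_\theta=1$ almost surely if $N$ is large.

Let $k_0<k_1<\dots$ be the indices with $\theta_k=*$, and let $m_n=\sum_{k_{n-1}\le k<k_n}v(\bg_k)$. These vectors are functions of $\theta$. They are i.i.d.\ with finite mean, and $\lambda^{m_n}\le\lambda^{v(\bg_*)}<1$. We have
\[
|\hat\nu'_\theta(z)|=\prod_{n\ge0}\prod_{j=0}^d\big|\cos\big(\pi z\tau\rho_{k_0-1}\lambda^{m_1+\dots+m_n+u_j}\big)\big|.
\]
By Proposition~\ref{prop:EK} and Theorem~\ref{thm:sh}, $\nu_\theta*\nu'_\theta$ is almost surely absolutely continuous. Hence so is $\nu$, and by Proposition~\ref{prop:ss}(d) so is $\mu$.
\end{proof}

We turn to runs. Both types occur with positive probability, so $R_*=\{\kappa_0\ne\kappa_1\}$ has positive probability. A subscript $*$ will refer to the measure $\PP(\cdot\mid R_*)$. Let $0=\tau_0<\tau_1<\dots$ be the return times to $R_*$. Let $e_j$ be the exponent of the $j$th run, and let $c_j$ be its \emph{multiplier}, that is, the product of its slopes. Let $z_j$ be the distance from $\xi_{\tau_j}$ to the endpoint $\kappa_{\tau_j+1}$, and put $Z_j=(z_j,\kappa_{\tau_j+1})$. Then
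\begin{equation}\label{eq:rec}
z_j=1-c_jz_{j-1}.
\end{equation}
The sequence $(Z_j)$ is stationary under $\PP_*$. By the Markov property, the law of $e_{j+1}$ given $Z_0,e_1,\dots,e_j$ is $Q_{\xi_{\tau_j},\kappa_{\tau_j+1}}$, which we abbreviate to $Q_{Z_j}$. The exponent $e_1$ has finite mean, hence finite entropy. By the definition of $h_*$ and Theorem~\ref{thm:kac},
\begin{equation}\label{eq:runs}
h_*=\PP(R_*)\,H_*(e_1\mid Z_0),\qquad\chi=\PP(R_*)\,\EE_*\log c_1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ac}{\rm(a),(b)}]
(a) Conditioning on $Z_0$ instead of $\xi_0$ changes entropies by at most $\log2$, and
\[
H_*(\xi_{\tau_k}\mid Z_0)\le H_*(e_1,\dots,e_k\mid Z_0)=kH_*(e_1\mid Z_0).
\]
So $h\le h_*$ by Lemma~\ref{lem:abr}. By \eqref{eq:rec},
\[
z_k=1-c_k+c_kc_{k-1}-\dots+(-1)^kc_k\cdots c_1z_0.
\]
For all but countably many $z_0$, the value $z_k$ determines both coefficients of this affine function of $z_0$. The products $c_k\cdots c_j$ are monomials in the slopes, of pairwise different degrees. If the slopes are algebraically independent, the two coefficients determine these monomials, and hence $e_1,\dots,e_k$. Then the inequality above is an equality, and $h=h_*$.

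(b) If $h<|\chi|$, then $\mu$ is singular by Theorem~\ref{thm:dim}. Since $\mu$ is of pure type, it remains to show that absolute continuity implies $h_*>|\chi|$.

Suppose $\mu$ is absolutely continuous. Then $Z_0$ has a density $\varphi$ under $\PP_*$. By \eqref{eq:rec}, the conditional probability of the observed value of $e_1$, given $Z_1$, is
\[
\frac{\varphi(Z_0)\,Q_{Z_0}(e_1)}{c_1\,\varphi(Z_1)}.
\]
The logarithms of this quantity, of $Q_{Z_0}(e_1)$ and of $c_1$ are integrable. So $\log\varphi(Z_1)-\log\varphi(Z_0)$ is integrable. As a difference of identically distributed variables, it has mean zero. By \eqref{eq:runs},
\[
H_*(e_1\mid Z_1)=\frac{h_*-|\chi|}{\PP(R_*)}.
\]
We show that the left-hand side is positive.

With positive probability, the first run has type $0$ and contains a step starting below $\min(x_-,x_+)$. So there are words $w',w''$, a letter $i$, and a compact set $A$ of positive Lebesgue measure such that for every $z\in A$:
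\begin{itemize}
\item $\varphi(z,0)>0$ and $f_{w'}(z)<\min(x_-,x_+)$;
\item the steps from $z$ along $w'w''$ have type $0$, and the next step, with letter $i$, has type $1$;
\item this trajectory avoids $x_\pm$.
\end{itemize}
Let $c$ be the multiplier of this run. Insert a loop with multiplier $c'$ between $w'$ and $w''$. If $c'$ is close enough to $1$, then for every $z\in A$ we obtain another run of type $0$, terminated by $i$, with multiplier $cc'$ and a different exponent. Also, for $c'$ close to $1$ the set $(1-cA)\cap(1-cc'A)$ has positive Lebesgue measure. For almost every $z_1$ in this set, we have $\varphi(z_1,1)>0$ and both exponents have positive conditional probability. Thus $H_*(e_1\mid Z_1)>0$.
\end{proof}

The last assertion of Theorem~\ref{thm:ac} follows from (a)--(c). Indeed, algebraically dependent slope vectors form a set of dimension $d-1$, and this set contains all resonant ones.

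\subsection{Explicit ranges}

In this subsection the system is symmetric, and $L=|\log a|$. Since $ab>1$, direct computation gives
\[
x_-=1-x_+,\qquad x_+<1/b,\qquad bx_+<x_-,\qquad ax_-+bx_+=1.
\]
Let $M=(x_+,x_-)$. Below $M$ both maps have type $0$, and above $M$ both have type $1$. In $M$, the map $f_-$ has type $0$ and $f_+$ has type $1$. No step jumps over $M$, so runs begin and end in $M$.

Let $q=p_-$ for runs of type $0$ and $q=p_+$ for runs of type $1$. In terms of the distance to its endpoint, a run evolves as follows. The first step takes $z_0\in M$ to $az_0$. Below $M$, the current value is multiplied by $a$ with probability $q$ and by $b$ otherwise. In $M$, it is multiplied by $a$ with probability $q$, and otherwise the run ends.

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
(a) For small $L$ the bound is trivial, so assume $L\ge22$. Since $ab\ge2$, we have $x_+<a/2$.

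\emph{Contraction per run.} Let $\psi(y)=\log\frac{1-y}y$. By \eqref{eq:rec} and stationarity,
\[
-\EE_*\log c_1=\EE_*\log\frac{z_0}{1-z_1}=\EE_*\psi(1-z_0).
\]
Here $1-z_0$ is the distance from $\xi_0$ to the endpoint $\kappa_0$. Consider the walk started at $y$ that multiplies by $a$ or $b$, with probabilities $q$ and $1-q$. Let $\Psi_q(y)$ be the expectation of $\psi$ at its first point in $M$, so that $\Psi_q=\psi$ on $M$.

A visit to $M$ is reached by a step of type $0$ exactly when the letter $-$ was applied at the previous visit. A new run then starts with probability $p_+$. The case of type $1$ is symmetric. By invariance under the first return to $M$,
\[
\EE\big[\mathbf 1_{R_*}\psi(1-z_0)\big]=p_-p_+\int_M\big(\Psi_{p_-}(ax)+\Psi_{p_+}(a(1-x))\big)\,d\mu(x).
\]
The same computation with $1$ in place of $\psi$ gives $\PP(R_*)=2p_-p_+\mu(M)$.

Put $L'=\psi(a)=L+\log(1-a)\in(0,L)$, and let $x\in M$. If $ax\in M$, which is the case for $x\ge1/2$, then $\Psi_q(ax)\ge L'$. Suppose that $ax<x_+$. Then the walk enters $M$ below $bx_+$, where $\psi\ge\log\frac{ax_-}{bx_+}\ge-L$. The point $y=abx$ lies in $M$.
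\begin{itemize}
\item If $y\le1/2$, then with probability $1-q\ge1-p$ the walk enters $M$ at $y$, where $\psi\ge0$.
\item If $y>1/2$, then with probability $q(1-q)\ge(1-p)/2$ it enters $M$ at $ay$, where $\psi\ge L'$.
\end{itemize}
So in all cases $\Psi_q(ax)\ge-L+\frac{1-p}2(L+L')$. One of the numbers $x$, $1-x$ is at least $1/2$. Therefore
\begin{equation}\label{eq:contr}
-\EE_*\log c_1\ge\frac12\Big(L'-L+\frac{1-p}2(L+L')\Big)\ge\frac12\Big((1-p)L+\frac54\log(1-a)\Big).
\end{equation}

\emph{Entropy per run.} Two different exponents with the same length $n=m+l$ have multipliers that differ by a factor of at least $b/a>1/x_+$. A run ends in $M$, so given $Z_0$ its length determines its exponent. Comparing the law of the length with the weights $n^{-3/2}/\zeta(3/2)$, we get
\[
H_*(e_1\mid Z_0)\le\tfrac32\EE_*\log\tau_1+\log\zeta(3/2).
\]
Among the letters $i_2,\dots,i_{k+1}$, let $A_k$ count those equal to $i_1$ and let $B_k$ count the others. After the first step the value exceeds $ax_+$, and during the run it stays below $bx_+$. So $a^{A_k}b^{B_k}<b/a$, that is, $\gamma(B_k-1)<A_k+1$, for all $k<\tau_1$. With $\gamma_0=p/(1-p)<\gamma$, it follows that
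\[
\tau_1\le T=\min\{k:\gamma_0B_k-A_k\ge\gamma_0+1\}.
\]
The walk $\gamma_0B_k-A_k$ has bounded steps and non-negative mean, and its law depends only on $p$ and $q$. Hence $\PP_*(T>t)=O(t^{-1/2})$ (see \cite[Chapter XII]{Fe}). This gives $H_*(e_1\mid Z_0)\le C_1(p)$.

For $p=1/2$, $T$ is the hitting time of $2$ for the simple random walk. By reflection, for $2k\le t<2k+2$,
\[
\PP_*(T>t)=2\binom{2k+2}{k+1}4^{-k-1}\le\sqrt{\frac8{\pi t}}.
\]
So $\EE_*\log T\le2+\log(8/\pi)$, and we may take $C_1(1/2)=5.4$.

By Theorem~\ref{thm:dim}, Theorem~\ref{thm:ac}(a), \eqref{eq:runs} and \eqref{eq:contr},
\[
\dim_H\mu\le\frac{2C_1(p)}{(1-p)L+\frac54\log(1-a)}
\]
whenever the denominator is positive. This proves (a). For $p=1/2$ and $L\ge22$, the right-hand side is less than $22/L$.

(b) Fix $Z_0$ and an exponent $e$ with $Q_{Z_0}(e)>0$. Let $c$ be its multiplier, and let $j\ge1$ be the least integer with $a^j\le c$. For $1\le k<j$, the point $a^kz_0$ lies strictly between $cz_0$ and $z_0$, hence in $M$. So every run with exponent $e$ starts with $j$ contracting steps. The letter that terminates the run is also prescribed. Thus
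\[
Q_{Z_0}(e)\le q^{j-1}(1-q)\le p^j\le a^j\le c.
\]
The support of $Q_{Z_0}$ is infinite, while $c>x_+/x_-$ on it. So the inequality $Q_{Z_0}(e)\le c$ is strict for some $e$. Taking logarithms and expectations, we obtain $h_*>|\chi|$ from \eqref{eq:runs}. The rest follows from Theorem~\ref{thm:ac}.

(c) Let $W(x)=x^{-s}$, where $a^{-s}=3/2$. Then $b^{-s}=(2/3)^\gamma\le0.3$. We have $f_-(x)\ge ax$ and $f_+(x)\ge\min(bx,a)$, so
\[
\tfrac12\big(W\circ f_-+W\circ f_+\big)\le0.9\,W+0.75.
\]
Iterating and using Jensen's inequality, we get $\int\min(W,K)\,d\mu\le\int\min(0.9^nW+7.5,K)\,d\mu$ for all $n$ and $K$. Hence $\int W\,d\mu\le7.5$. By Markov's inequality and symmetry,
\[
1-\mu(M)\le15\,x_+^s\le15\,(2/3)^\gamma.
\]
Finally, $|\chi|=L\big(1-\frac{1+\gamma}2(1-\mu(M))\big)$ and $h\le\log2$, so Theorem~\ref{thm:dim} gives the bound.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:model}}

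The following lemma is a variant of the finite-law estimates in \cite{OAI,KK}.

\begin{lem}\label{lem:inv}
There are absolute constants $C_0,C\ge1$ with the following property. Let $\eta$ be a finitely supported probability measure on $[0,1]$ with $\#\supp\eta^{*m}\le(m+1)^D$ for all $m$. Let $\zeta$ be a random probability measure on $[0,1]$, and let $\ell\ge1$ satisfy $\EE H_{s-\ell,s}(\zeta)\le\ell-C_0-1$ for all $s\in\R$. Then for every $\eps\in(0,1)$,
\[
H(\eta)\le1+CD\eps^{1/6}\log(2/\eps)+3\ell\lceil2e^{2\ell}/\eps\rceil\,\EE\Delta(\eta,\zeta).
\]
\end{lem}

\begin{proof}
Let $Y$ have law $\eta$, and let $u$ be independent and uniform on $[0,1]$. For $j\ge0$ put
\[
U_j=\lfloor2^j(Y+u)\rfloor,\qquad E_j=H(U_{j+1}\mid U_j,u),\qquad V_j=4^j\,\EE\Var(Y\mid U_j,u).
\]
Then $E_j\le\log2$ and $H(\eta)\le\log2+\sum_jE_j$.

\emph{Small variance gives small entropy.} Let $\bar Y=\EE(Y\mid U_j,u)$ and $\delta>0$. The guess $\lfloor2^{j+1}(\bar Y+u)\rfloor$ for $U_{j+1}$ is correct unless $2^j|Y-\bar Y|>\delta$ or $2^j(Y+u)$ lies within $\delta$ of $\frac12+\Z$. So it fails with probability at most $V_j\delta^{-2}+2\delta$. Take $\delta=V_j^{1/3}$. The entropy of an event of probability $x$ is at most $2\sqrt x$, so
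\begin{equation}\label{eq:EV}
E_j\le4V_j^{1/6}.
\end{equation}

\emph{Large variance gives smooth convolution powers.} We claim that, for an absolute constant $C_0$ and all $\ell'\ge1$,
\begin{equation}\label{eq:smooth}
H_{s-\ell',s}(\eta^{*m})\ge\ell'-C_0\qquad\text{if }V_j\ge\eps,\ s=j\log2,\ m\ge2e^{2\ell'}/\eps.
\end{equation}
Fix a value of $u$ for which the mean conditional variance is at least $4^{-j}\eps$. Rescale so that the cells of $U_j$ have length $1$ and $s=0$. Take $m$ independent copies of $Y$ and condition on their cells. Their conditional variances are i.i.d., lie in $[0,1/4]$, and have a sum with mean at least $2e^{2\ell'}$. By Chebyshev's inequality, this sum is at least $e^{2\ell'}$ with probability at least $1-e^{-2\ell'}$.

In that case some partial sum $W$ of the copies has conditional variance between $e^{2\ell'}$ and $e^{2\ell'}+1$. By Theorem~\ref{thm:BE} and Lemma~\ref{lem:ent}(a), its conditional law satisfies $H_0(W)\ge\ell'-O(1)$ and $H_{-\ell'}(W)\le1$. By Lemma~\ref{lem:ent}(b), adding the remaining copies and averaging over the cells does not decrease $H_{-\ell',0}$. This proves \eqref{eq:smooth}.

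\emph{Counting scales.} Let $N(\eps)$ be the number of $j$ with $V_j\ge\eps$. Among the corresponding intervals $(j\log2-\ell',j\log2]$, at least $N(\eps)/(3\ell')$ are pairwise disjoint. We use this twice.

First take $\ell'=C_0+1$ and $m=\lceil2e^{2\ell'}/\eps\rceil$. Summing \eqref{eq:smooth} over disjoint intervals gives $N(\eps)/(3\ell')\le H(\eta^{*m})\le D\log(m+1)$. So $N(\eps)=O(D\log(2/\eps))$ for all $\eps\in(0,1)$. By \eqref{eq:EV},
\[
\sum_{j:\,V_j<\eps}E_j\le\sum_{k\ge0}4(2^{-k}\eps)^{1/6}N(2^{-k-1}\eps)\le CD\eps^{1/6}\log(2/\eps).
\]

Next take $\ell'=\ell$ and $m=\lceil2e^{2\ell}/\eps\rceil$. On each of the disjoint intervals, \eqref{eq:smooth} and the assumption on $\zeta$ give
\[
\EE\big[H_{s-\ell,s}(\eta^{*m}*\zeta)-H_{s-\ell,s}(\zeta)\big]\ge1.
\]
By Lemma~\ref{lem:ent}(b),(c),
\[
\frac{N(\eps)}{3\ell}\le\EE\Delta(\eta^{*m},\zeta)\le m\,\EE\Delta(\eta,\zeta).
\]
Since $\sum_{j:\,V_j\ge\eps}E_j\le N(\eps)$, the lemma follows.
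\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
Let $s_n=-\log\rho_n$ and $F(s)=\EE H_s(\nu_\theta)$. The function $F$ is non-negative, non-decreasing and $1$-Lipschitz. By the law of large numbers, $\delta_n=\EE|s_n-n\chi_0|=o(n)$. Let $\theta^{(n)}=(\theta_{n+k})_{k\ge1}$, and let $\zeta_{\theta,n}$ be the image of $\nu_{\theta^{(n)}}$ under multiplication by $\rho_n$. Then $\nu_\theta$ is the convolution of $\zeta_{\theta,n}$ with the conditional law of $X_n$.

\emph{Step 1. A uniform bound on the entropy between two scales} (cf.\ \cite[Lemma 13]{BV}). Let $\ell=N\chi_0$ and $s\in\R$. By Lemma~\ref{lem:ent}(a),(b), for every $k\ge0$,
\[
\EE H_{s+s_{kN},\,s+s_{(k+1)N}}(\nu_\theta)\ge\EE H_{s+s_{kN},\,s+s_{kN}+\ell}(\zeta_{\theta,kN})-\delta_N=F(s+\ell)-F(s)-\delta_N.
\]
Sum over $k<K$, divide by $K$, and let $K\to\infty$. We obtain
\begin{equation}\label{eq:window}
F(s+\ell)-F(s)\le\alpha\ell+\delta_N,\qquad\text{where }\alpha=\liminf_{t\to\infty}F(t)/t\le1.
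\end{equation}
Taking $s=0$ and $N\to\infty$ shows that $F(t)/t\to\alpha$. Let $U=\lfloor X_n/\rho_n\rfloor$. Since $0\le X-X_n\le\rho_n$,
\begin{equation}\label{eq:U}
H(U\mid\theta)=\EE H_{s_n}(\nu_\theta)+O(1)=\alpha\chi_0n+o(n).
\end{equation}

\emph{Step 2. Almost surely $\ldim\nu_\theta\ge\alpha$.} Fix $n$. The intervals $I_k=X_{kn}+\rho_{kn}[-1,2]$ are nested, and $I_k$ contains the ball $B(X,\rho_{kn})$. Let $M_k=\nu_\theta(I_k)$, which is positive almost surely.

Condition on $\theta$ and on $t_1,\dots,t_{kn}$. Let $\pi_j$ be the probability that $(X_{(k+1)n}-X_{kn})/\rho_{(k+1)n}$ has integer part $j$. On this event,
\[
I_{k+1}\subset I_k\cap\big(X_{kn}+\rho_{(k+1)n}[j-1,j+3)\big).
\]
Each point lies in at most four of these sets. So $M_{k+1}/M_k\le\beta_j$ on this event, where $\sum_j\beta_j\le4$. For $\sigma\in(0,1)$, H\"older's inequality bounds the conditional expectation of $(M_{k+1}/M_k)^\sigma$ by
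\[
\sum_j\pi_j\beta_j^\sigma\le e^{-\sigma(R_k-\log4)},\qquad R_k=-\frac{1-\sigma}\sigma\log\sum_j\pi_j^{1/(1-\sigma)}.
\]
Hence $M_k^\sigma\exp\big(\sigma\sum_{l<k}(R_l-\log4)\big)$ is a non-negative supermartingale given $\theta$, so it is bounded almost surely.

The R\'enyi entropies $R_k$ are bounded i.i.d.\ functions of $\theta$, and $\EE R_0\to H(U\mid\theta)$ as $\sigma\to0$. Also $s_{kn}/k\to n\chi_0$. Therefore the lower local dimension of $\nu_\theta$ at $X$ is almost surely at least $(H(U\mid\theta)-\log4)/(n\chi_0)$. Let $n\to\infty$ and use \eqref{eq:U}.

\emph{Step 3. If $\alpha<1$, then $h_0\le\alpha\chi_0$.} The function
\[
\Gamma(t)=\EE\big[H_t(\nu_\theta)-H_t(\zeta_{\theta,n})\big]=F(t)-\EE F(t-s_n)
\]
is non-decreasing, and $\int_0^T\Gamma(t)\,dt\le\EE\int_{T-s_n}^TF(t)\,dt\le n\chi_0F(T)$. Hence $\Gamma\le\alpha\chi_0n$ everywhere.

Let $\eta_{\theta,U}$ be the conditional law of $X_n$ given $\theta$ and $U$. It is supported on an interval of length $\rho_n$, so $H_{s_n}(\eta_{\theta,U}*\zeta_{\theta,n})=O(1)$. By Lemma~\ref{lem:ent}(b), for $t\ge s_n$,
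\[
H_t(\nu_\theta)-\EE\big[H_t(\eta_{\theta,U}*\zeta_{\theta,n})\mid\theta\big]\ge H_{s_n}(\nu_\theta)-O(1).
\]
Let $t\to\infty$ and combine this with the bound on $\Gamma$ and with \eqref{eq:U}. We get
\begin{equation}\label{eq:gain}
\EE\Delta(\eta_{\theta,U},\zeta_{\theta,n})=o(n).
\end{equation}
On the other hand, by \eqref{eq:U} and the assumption,
\begin{equation}\label{eq:hidden}
\EE H(\eta_{\theta,U})=H(X_n\mid\theta)-H(U\mid\theta)\ge(h_0-\alpha\chi_0)n-o(n).
\end{equation}

Since $\alpha<1$, by \eqref{eq:window} we can fix $\ell\ge1$ with $F(s)-F(s-\ell)\le\ell-C_0-1$ for all $s$. Condition on $\theta_1,\dots,\theta_n$ and $U$, and rescale by $1/\rho_n$. This fixes $\eta_{\theta,U}$ and turns $\zeta_{\theta,n}$ into $\nu_{\theta^{(n)}}$, whose distribution is not affected by the conditioning.

A sum of $m$ points of $\supp\eta_{\theta,U}$ is determined by how many times each of the at most $B$ values of $t_k$ is used, for each $k\le n$. So, after a translation, Lemma~\ref{lem:inv} applies with $D=nB$. Taking expectations and using \eqref{eq:gain} and \eqref{eq:hidden}, we obtain in the limit $n\to\infty$
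\[
h_0-\alpha\chi_0\le CB\eps^{1/6}\log(2/\eps).
\]
Letting $\eps\to0$ completes Step 3, and with Step 2 the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:EK}}

We work with $y=\log\lambda\in\R^d$, and write $\|\cdot\|$ for the distance to the nearest integer. Fix $u=(u_1,\dots,u_d)$ and $A\in\N$. The constants below depend only on $u$ and $A$.

\emph{A perturbation estimate.} Let $y,y'\in[-A,A]^d$ and $z,z'\ge1$. Suppose that
\[
\big|ze^{\langle y,u_j\rangle}-z'e^{\langle y',u_j\rangle}\big|\le\delta\le1\qquad\text{for }0\le j\le d.
\]
All these numbers are comparable to $z$. Taking logarithms and using the linear independence of $u_1,\dots,u_d$, we get
\begin{equation}\label{eq:pert1}
|\log z-\log z'|+|y-y'|\le C\delta/z.
\end{equation}
Consequently, there is $C_1>0$ such that for all non-zero $m\in\Z^d$ and $0\le j\le d$,
\begin{equation}\label{eq:pert2}
\big|ze^{\langle y,u_j-m\rangle}-z'e^{\langle y',u_j-m\rangle}\big|\le Cze^{A|m|}\cdot\frac{|m|\delta}z\le\delta e^{C_1|m|}.
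\end{equation}

\emph{Exceptional parameters for one sequence.} Let $\eps\in(0,1/2)$, and let $\bm=(m_1,\dots,m_n)$ be a sequence of non-zero vectors in $\N_0^d$. Consider points $y\in[-A,A]^d$ with $\langle y,m_k\rangle\le-1/A$ for all $k$. For $z_n\in[1,e^{\eps n}]$, define $z_{k-1}=z_ke^{-\langle y,m_k\rangle}$. Call $k\in\{1,\dots,n\}$ \emph{good} if
\[
\|z_le^{\langle y,u_j\rangle}\|\le e^{-(C_1+2)|m_k|}\qquad\text{for }l\in\{k-1,k\},\ 0\le j\le d.
\]
Let $B_\eps(\bm)$ be the set of such $y$ for which, for some $z_n$, the set $I$ of indices that are not good satisfies $\sum_{k\in I}|m_k|\le\eps n$.

Let $K_k\in\Z^{d+1}$ be a nearest integer vector to $(z_ke^{\langle y,u_j\rangle})_j$. If $k\notin I$, then $K_k$ determines $K_{k-1}$. Indeed, by \eqref{eq:pert2} the coordinates of two candidates differ by at most $4e^{-2}<1$. If $k\in I$, then \eqref{eq:pert2} with $\delta=1$ leaves at most $e^{C_2|m_k|}$ possibilities for $K_{k-1}$. There are at most $Ce^{(d+1)\eps n}$ choices of $K_n$, and at most $e^{nH(\eps,1-\eps)}$ choices of $I$.

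Since $z_0\ge e^{n/A}$, by \eqref{eq:pert1} the vector $K_0$ determines $y$ up to $Ce^{-n/A}$. So $B_\eps(\bm)$ meets at most $Ce^{\beta(\eps)n}$ cubes of the grid of mesh $e^{-n/A}$, where $\beta(\eps)\to0$ as $\eps\to0$.

\emph{The set $\EX_d$.} Let $\mathcal T_n$ be the family of multisets of $n$ non-zero vectors in $\N_0^d$ whose norms sum to at most $An$. For every $x\in(0,1)$,
\[
\#\mathcal T_n\le x^{-An}\prod_{m\in\N_0^d\setminus\{0\}}(1-x^{|m|})^{-1},
\]
and the product converges. Hence $\#\mathcal T_n=e^{o(n)}$.

Let $Y_{n,\eps}$ be the set of $y$ such that, for some multiset in $\mathcal T_n$, we have $y\in B_\eps(\bm)$ for at least a proportion $n^{-2}$ of its orderings $\bm$. By double counting, $Y_{n,\eps}$ meets at most $Cn^2e^{\beta(\eps)n}\#\mathcal T_n$ cubes of the grid. So $\limsup_nY_{n,\eps}$ has Hausdorff dimension at most $A\beta(\eps)$. Therefore
\[
\EX_d=\exp\Big(\bigcup_{u,A}\ \bigcap_{\eps}\ \limsup_{n\to\infty}Y_{n,\eps}\Big)
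\]
has Hausdorff dimension zero.

\emph{Decay.} Let $\lambda\notin\EX_d$, and let $u$ and $(m_k)$ be as in the proposition. Take an integer $A>\max\{\EE|m_1|,|y|,1/|\log r|\}$. There is $\eps$ such that $y\notin Y_{n,\eps}$ for all large $n$. Choose $L_0$ with $\EE\big[|m_1|\mathbf 1_{\{|m_1|>L_0\}}\big]<\eps/2$.

Given the multiset of $m_1,\dots,m_n$, all its orderings are equally likely. By the Borel--Cantelli lemma and the law of large numbers, almost surely, for all large $n$, we have $y\notin B_\eps(m_1,\dots,m_n)$ and
\[
\sum_{k\le n}|m_k|\le An,\qquad A|m_{n+1}|\le\eps n,\qquad\sum_{k\le n}|m_k|\mathbf 1_{\{|m_k|>L_0\}}\le\frac{\eps n}2.
\]

For large $z$, put $z_k=z\lambda^{m_1+\dots+m_k}$, and let $n$ be the last index with $z_n\ge1$. Then $z_n\le e^{\eps n}$ and $\log z\le(A^2+1)n$. Since $y\notin B_\eps(m_1,\dots,m_n)$, at least $\eps n/(2L_0)$ indices $k$ have $|m_k|\le L_0$ and are not good. So at least $\eps n/(4L_0)$ factors of the product are at most $\cos\big(\pi e^{-(C_1+2)L_0}\big)<1$. This gives the required power decay.\qed

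\medskip
We close by recording what remains open.

\begin{rem}
Theorem~\ref{thm:dim} has no exceptions, but Theorem~\ref{thm:ac} does not classify every system. It leaves three cases, in all of which $\dim_H\mu=1$:
\begin{itemize}
\item $h>|\chi|$ and $\lambda\in\EX_d$;
\item $h>|\chi|$ for a non-symmetric resonant system;
\item $h=|\chi|<h_*$, which forces an algebraic relation between the slopes.
\end{itemize}
The set $\EX_d$ is the analogue of the zero-dimensional exceptional set in Shmerkin's theorem on Bernoulli convolutions \cite{Sh}, which are the formal limit $b\to\infty$ of symmetric AM-systems. For algebraic Bernoulli convolutions stronger results have recently appeared \cite{Alg}. We have not tried to transfer them to AM-systems.
\end{rem}

\begin{rem}
We do not know a closed form for the set $\{h_*=|\chi|\}$ that separates the two typical behaviours. Theorem~\ref{thm:explicit} gives only bounds on its position, and the constant $22$ has not been optimized.
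\end{rem}

\end{document}
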